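# A Type System that Captures Depth Boundedness in the π-calculus up to Bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depth boundedness of π-terms is undecidable, so a decidable type system for it must reject some depth-bounded terms. We show that it need not exclude any of their behaviours. We extend the type system of D'Osualdo and Ong with ownership of names. Typability is in NP, and typable terms are still hierarchical, hence depth-bounded. Conversely, every term bounded in depth by $k$ is weakly bisimilar to a term typable with $2k+1$ levels. The proof passes through automata over nested multisets.

We also show that the original system is not complete in this sense. Some typable term is weakly bisimilar to no typably hierarchical term and to no nested data class memory automaton.

## I. Introduction

In the π-calculus, processes create names and pass them on, so the graph recording who knows which name changes during a run. A term is *depth-bounded* when the simple paths of this graph stay bounded in length. Termination and coverability are decidable for such terms [18, 22], but membership in the class is not [19].

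D'Osualdo and Ong [8, 9] gave a static criterion. Their type system arranges names in a finite hierarchy and ensures that the nesting of scopes can always be made to respect it. Terms with this invariant are called *hierarchical*, and those accepted by the type system are *typably hierarchical*. The main theorem of [8] is that typably hierarchical terms are depth-bounded. That paper also gives translations to and from nested data class memory automata (NDCMA).

Some depth-bounded terms are not hierarchical, and some hierarchical terms are not typably hierarchical. This leaves open whether such terms are merely written in an inconvenient way, or whether their behaviour is out of reach of a hierarchy.

### Contributions

We add one mechanism to the type system: a name may be *owned*, and its owner may hand it over together with everything below it. From now on, *typable* refers to the extended system.

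**Main Theorem.**

1. Every typably hierarchical term is typable, and typability is in NP.
2. A term typable with $h$ levels is hierarchical and bounded in depth by $h$.
3. Every term bounded in depth by $k$ is weakly bisimilar to a term typable with $2k+1$ levels. There is a procedure that halts exactly on the depth-bounded terms and returns a weakly bisimilar typable term.
4. Some typable term is weakly bisimilar to no typably hierarchical term and to no NDCMA.

Thus, up to weak bisimilarity,

$$\text{typably hierarchical}\ \subsetneq\ \text{typable}\ =\ \text{hierarchical}\ =\ \text{depth-bounded}.$$

Parts 1 and 2 are proved in Section IV, part 3 in Section V, and part 4 in Section VI. Part 3 holds for all depth-bounded multiset rewriting systems with fresh names, whichever of their steps are declared visible.

## II. Preliminaries

### Forests

The height of a forest is the largest number of nodes on a path from a root to a leaf. A node counts as its own ancestor. A *chain* is a set of nodes that are pairwise related by ancestry.

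An *elimination forest* of a graph is a forest on its vertices in which every edge, and hence every clique, is a chain. The least height of such a forest is the *tree-depth* of the graph. A graph is *$\ell$-short* if no simple path has more than $\ell$ vertices. We use two standard facts [20, Ch. 6].

- A graph of tree-depth $d$ is $(2^d-1)$-short.
- A depth-first search forest of an $\ell$-short graph is an elimination forest of height at most $\ell$, and each of its subtrees induces a connected subgraph.

### The π-calculus

We use the calculus of [8], with labels on internal prefixes so that behaviour can be observed:

$$P ::= \nu x.P \mid P\parallel P\mid M\mid\ !M\qquad M::=\textstyle\sum_{i\in I}\pi_i.P_i\qquad \pi::=a(x)\mid \bar a\langle b\rangle\mid\alpha .$$

The empty sum is $\mathbf 0$, and $\alpha$ is either $\tau$ or a visible event. A summand $\alpha.P$ reduces on its own, with label $\alpha$. A communication has label $\tau$. Events are treated exactly like $\tau$ for the purposes of typing and depth. As in [8], there is no communication with an environment. A *rescoping* of $P$ is a term obtained by structural congruence without the law $!M\equiv M\parallel\ !M$.

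Join two active restricted names of a term when they are free in the same active sequential process. The ways of nesting these restrictions are the elimination forests of this graph, and the *depth* of the term is its tree-depth. A term is *bounded in depth by $k$* if all its reachable terms have depth at most $k$. It is *hierarchical* [9] if its restrictions can be annotated with nodes of a finite forest so that every reachable term has an elimination forest along which the annotations strictly increase.

To establish weak bisimilarity we give a relation $\mathcal B$ containing the initial pair, such that $x\mathrel{\mathcal B}y$ implies:

- **(B1)** Every step $x\xrightarrow{\alpha}x'$ either is a $\tau$-step with $x'\mathrel{\mathcal B}y$, or is matched by a step $y\xrightarrow{\alpha}y'$ with $x'\mathrel{\mathcal B}y'$.
- **(B2)** Every step $y\xrightarrow{\alpha}y'$ is matched from $x$ by $\tau$-steps through states related to $y$, followed by an $\alpha$-step to a state related to $y'$.

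Such a relation is even a branching bisimulation.

### Rewriting systems

Fix finitely many predicates. A *fact* is a predicate applied to names, and a *state* is a finite multiset of facts. We write $+$ for multiset sum. A *renaming* is a permutation of names.

A *rewriting system* has an initial state $G_0$ and finitely many rules $L\xrightarrow{\alpha}\exists\vec y.R$, where the variables of $R$ occur in $L$ or in $\vec y$. A rule gives the steps

$$L\theta+H\xrightarrow{\alpha}R\theta+H,$$

where $\theta$ maps $\vec y$ to distinct fresh names. In a run we always choose names that have not occurred earlier in that run. The following property is immediate.

**Framing.** If a run leads from $G$ to $G'$, and $H$ contains no name of $\mathrm{fn}(G')\setminus\mathrm{fn}(G)$, then a run with the same labels leads from $G+H$ to $G'+H$.

A term $P$ is a rewriting system in the usual way (cf. [12, 21]). The predicates are the occurrences of sequential subterms $A$ of $P$, and the facts are their instances $A\sigma$, called *threads*. A rule fires one $\alpha$-summand or two matching summands. It opens the continuations into fresh names and new threads. Replicated threads are retained, and one of them may supply both partners of a communication. This system is strongly bisimilar to $P$.

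The *graph* of a state joins two names when they occur in a common fact. A system has *depth at most $k$* if, along every run, each state has tree-depth at most $k$ after deleting the names of $G_0$. This holds for a term bounded in depth by $k$. A system is depth-bounded exactly when, for some $\ell$, all its reachable states are $\ell$-short.

The *cover* $\mathcal C$ of a system consists of all renamings of sub-multisets of reachable states. By framing, it is closed under steps.

A *marked state* is a pair $(G,\vec z)$, where $\vec z$ is a tuple of names. Write $(G,\vec z)\sqsubseteq(G',\vec z\,')$ if some renaming sends $\vec z$ to $\vec z\,'$ and $G$ to a sub-multiset of $G'$. The next lemma is a form of Meyer's theorem [18].

**Lemma 1.** Fix $\ell$ and the length of $\vec z$.

(a) The $\ell$-short marked states are well-quasi-ordered by $\sqsubseteq$.

(b) For every renaming-invariant property there is a number $s$ such that, whenever an $\ell$-short $(G,\vec z)$ has the property, so does some $(G',\vec z)$ with $G'\subseteq G$ and $|G'|\le s$.

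*Proof.* Record $\vec z$ as one extra fact with a new predicate. The resulting states have elimination forests of bounded height. Add a root, and attach each fact as a leaf under its deepest name, or under the root if it has no names. Label the leaf with its predicate and the depths of its arguments, and forget the names.

By Higman's lemma and induction on height, these trees are well-quasi-ordered by injections preserving roots, parents and labels. Such an injection induces the renaming required in (a).

For (b), the inclusion-minimal marked states with the property form an antichain up to renaming. Hence there are finitely many of them up to renaming. ∎

## III. The notion of ownership

In [8], a name can be given a permanent position in a forest when it is created. We keep such a forest, but allow each of its trees to hang from whichever process currently owns the root.

Suppose every name has a *level* in $\mathbb N$. Names of level 0 are global and are left out of all forests. A forest of names is *increasing* if levels strictly increase from parent to child.

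**Definition 1.** A *view* consists of a set of *shared* names and a multiset of *owned* names, all of positive level. A family of views is *consistent* with an increasing forest $F$ if

- **(V1)** the shared names of each view form a chain of $F$;
- **(V2)** every owned name is a root of $F$, and is owned only once in the whole family.

A view is *graded* if its owned names have distinct levels, all greater than the levels of its shared names.

**Lemma 2.** If a family of graded views is consistent with an increasing forest, then there is an increasing forest in which all the names of each view form a chain.

*Proof.* List the owned names of a view by increasing level as $b_1,\dots,b_m$. Make $b_1$ a child of the deepest shared name of the view, if there is one. Make each $b_{j+1}$ a child of $b_j$. Do this for every view.

By (V2), each node has at most one parent. Levels increase along all edges, so the result is an increasing forest. By (V1), the names of each view form a chain in it. ∎

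## IV. A type system for hierarchies with ownership

Types are

$$T::=t\mid t[T]\mid t\{T\}\qquad(t\in\mathbb N),$$

and $\mathrm{lev}\,T=t$ in each case. A channel of type $t[T]$ shares its message with the receiver. A channel of type $t\{T\}$ transfers ownership of its message.

In a judgement $\Gamma;\Delta\vdash P$, the environments $\Gamma$ and $\Delta$ have disjoint domains and type the shared and the owned names respectively. Bound names are distinct from the names in the environments. We write $\Gamma(P)$ for the set of levels of the names of $\Gamma$ that are free in $P$, and likewise $\Delta(P)$. Inequalities involving sets must hold for all their elements. $\Gamma_0$ is the level-0 part of $\Gamma$.

The rules for processes are:

$$\frac{}{\Gamma;\Delta\vdash\mathbf 0}\ \text{Nil}\qquad
\frac{\Gamma;\Delta_1\vdash P\quad\Gamma;\Delta_2\vdash Q}{\Gamma;\Delta_1,\Delta_2\vdash P\parallel Q}\ \text{Par}\qquad
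\frac{\Gamma;\emptyset\vdash M}{\Gamma;\Delta\vdash\ !M}\ \text{Repl}$$

$$\frac{\Gamma,x{:}T;\Delta\vdash P\quad \{0\}\cup\Gamma(P)<\mathrm{lev}\,T}{\Gamma;\Delta\vdash\nu x.P}\ \text{Res}\qquad
\frac{\Gamma;\Delta,x{:}T\vdash P\quad 0<\mathrm{lev}\,T}{\Gamma;\Delta\vdash\nu x.P}\ \text{Own}$$

$$\frac{\Gamma_0,b{:}T;\Delta_1\vdash P\qquad\Gamma;\Delta_2,b{:}T\vdash Q}{\Gamma;\Delta_1,\Delta_2,b{:}T\vdash P\parallel Q}\ \text{Enter}\qquad
\frac{\forall i.\ \Gamma;\Delta\Vdash\pi_i.P_i\qquad(*)}{\Gamma;\Delta\vdash\sum_i\pi_i.P_i}\ \text{Choice}$$

For the sum $M$ in Choice, condition $(*)$ says that the names of $\Delta$ free in $M$ have distinct levels and that $\Gamma(M)<\Delta(M)$.

The rules for summands are:

$$\frac{\Gamma;\Delta\vdash P}{\Gamma;\Delta\Vdash\alpha.P}\ \text{Act}\qquad
\frac{a{:}t[T]\in\Gamma\quad b{:}T\in\Gamma\quad\Gamma;\Delta\vdash P}{\Gamma;\Delta\Vdash\bar a\langle b\rangle.P}\ \text{Out}$$

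$$\frac{a{:}t[T]\in\Gamma\quad\Gamma,x{:}T;\Delta_1\vdash P\quad\Gamma;\Delta_2\vdash Q\quad(\mathrm{lev}\,T\le t\ \text{ or }\ \Gamma(P)\le t)}{\Gamma;\Delta_1,\Delta_2\Vdash a(x).(P\parallel Q)}\ \text{In}$$

$$\frac{a{:}t\{T\}\in\Gamma,\Delta\quad\Gamma;\Delta\vdash P}{\Gamma;\Delta,b{:}T\Vdash\bar a\langle b\rangle.P}\ \text{Give}\qquad
\frac{a{:}t\{T\}\in\Gamma,\Delta\quad\Gamma;\Delta,x{:}T\vdash P}{\Gamma;\Delta\Vdash a(x).P}\ \text{Take}$$

Res, Out and In adapt the constraints of [8]. Own starts a new tree. Enter lets the owner of a tree start a process inside it. That process sees the root as a shared name and keeps none of the owner's other shared names, except the global ones. Give and Take move the tree.

**Definition 2.** $P$ is *typable with $h$ levels* if $\Gamma;\emptyset\vdash P'$ is derivable for some rescoping $P'$ of $P$, where all names in $\Gamma$ have level 0 and all restricted names have level at most $h$.

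We abbreviate $\bar c\langle u\rangle.P$ to $\bar c.P$ and $c(z).(P\parallel\mathbf 0)$ to $c.P$, where $u{:}0$ is a fixed free name and $z$ is unused. The level condition of In always holds for such signals.

**Example 1.** Consider servers $s$ that take clients $c$ from a pool $g$ and later return them:

$$!\tau.\nu s.\big(!g(x).\bar s.\bar g\langle x\rangle\parallel\ !s.\mathbf 0\big)\ \parallel\ !\tau.\nu c.\big(!\tau.\nu d.\bar c\langle d\rangle\parallel\bar g\langle c\rangle\big).$$

This term is typable with $s{:}1[0]$, $c{:}2[3]$, $d{:}3$ and $g{:}0\{2[3]\}$, using Own and Enter for $c$. In a single run, each of arbitrarily many clients can visit each of arbitrarily many servers. By Corollary 1 below, the term is not typably hierarchical.

### A. Soundness

**Theorem 1.** A term typable with $h$ levels is hierarchical and bounded in depth by $h$. If $\Delta$ is empty throughout its derivation, then for each finite run a single forest of height at most $h$ makes the restricted names of every thread in the run a chain.

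*Proof.* We may assume that the term itself has the derivation. Give each free name its type in $\Gamma$, and give each created name the type of its restriction.

A *closure* is a subterm $R$, with its judgement $\Gamma;\Delta\vdash R$ in the derivation, together with a type-preserving substitution $\sigma$ for its free names. Its view shares the images of positive level of its free names in $\Gamma$. It owns the images of its free names in $\Delta$.

Along a run we maintain an increasing forest $F$ on the created names, with which the views of the current closures are consistent. Initially there is one closure, and its view is empty.

*Opening a closure into threads* preserves consistency:

- Par divides the owned names and passes on subsets of the shared names.
- Enter also divides the owned names. Its first component shares at most the one name $\sigma(b)$.
- For Res, make the new name a child of the deepest shared name, or a root if there is none. The side condition keeps $F$ increasing.
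- For Own, make the new name a root.

*Reactions* also preserve consistency. A replicated thread owns nothing, so retaining it is harmless. The continuation of an Act or Out summand has a smaller view.

In a communication, the type of the channel forces the two rules to be Give and Take, or Out and In, with the same message type. Substitutions therefore remain type-preserving. With Give and Take, one owned name passes from the sender to the receiver, and no shared names are added.

It remains to consider Out and In. Let $a$ and $b$ be the actual channel and message, and let $P\parallel Q$ be the receiver's continuation. The owned names are divided between $P$ and $Q$, and $Q$ gains no shared name. We must check (V1) for $P$, and may assume that $b$ has positive level. If $a$ has positive level, it lies in the chains of both sender and receiver, and it is comparable with $b$.

- If $\mathrm{lev}\,T\le t$, then $a$ has positive level and $b$ is an ancestor of $a$. Adding $b$ to the receiver's chain gives a chain.
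- If $\Gamma(P)\le t$, then every shared name of $P$ other than $b$ is an ancestor of $a$; there are no such names when $t=0$. Together with $b$, they form a chain.

This proves the invariant. By $(*)$ and Repl, the views of threads are graded. Lemma 2 therefore gives every reachable term an increasing elimination forest with levels in $1,\dots,h$. This proves the first claim.

The forest $F$ changes only by acquiring new nodes. If nothing is owned, its final value proves the second claim. ∎

We now recall the conditions of [8]. They concern terms in normal form $\nu X.\prod_iA_i$, whose continuations are again in normal form. Types are $t$ or $t[T]$, where the *base type* $t$ is a node of a finite forest $\mathcal T$.

Call two processes $A_i$ *tied* if they are related by the reflexive transitive closure of sharing a name of $X$. A *component* is a class of tied processes, with the names of $X$ that they use restricted. A term is typably hierarchical when channels are used according to their types and the following conditions hold throughout it.

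- **(H1)** Each normal form has an elimination forest with strictly increasing base types.
- **(H2)** The free names of a component have smaller base types than the names of $X$ that it uses.
- **(H3)** In $a(x).N$ with $a{:}t[T]$, either the base type of $T$ is at most $t$, or all free names other than $a,x$ of the components of $N$ containing $x$ have base type less than $t$.
- **(H4)** The free names of the whole term have smaller base types than its restricted names.

These are, in order, $\mathcal T$-shapedness, rule Par, rule In and $P$-safety in [8].

**Proposition 1.** A typably hierarchical term over $\mathcal T$ is typable with $\mathrm{height}(\mathcal T)$ levels, with $\Delta$ empty throughout.

*Proof.* Send a base type to 0 if it is an ancestor of the base type of a free name of the term. Otherwise send it to its number of ancestors. This map is monotone, and it preserves $t<t'$ whenever $t'$ has a positive image. By (H4), all restricted names receive positive levels.

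Rescope each normal form as the parallel composition of its components. Nest the restrictions of each component in the order induced by (H1). In a resulting subterm $\nu x.R$, any other free name of $R$ is an ancestor of $x$ or is free in the component. By (H1) and (H2), Res applies.

Under an input $a(x)$, collect the components containing $x$ into $P$ and the others into $Q$. By (H3), In applies. All other side conditions are immediate. ∎

A rewriting system has *bounded history* if, for some $\ell$, the sum of the states of each finite run is $\ell$-short. A term has finitely many free names, so Theorem 1 and Proposition 1 give the following.

**Corollary 1.** Typably hierarchical terms have bounded history.

### B. Type inference

**Proposition 2.** Typability is in NP. In particular, a derivation can be computed whenever one exists.

*Proof.* Let $P$ have size $n$. It suffices to bound the size of a derivation polynomially, since derivations and rescopings can then be guessed and checked. A rescoping is checked by matching normal forms.

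By induction on derivations, a name that is not free in a term can be added to its environments or removed from them. An application of Enter to a removed name becomes Par. Hence we can delete unused restrictions, replace prefix-free subterms in judgements by $\mathbf 0$, and delete applications of Par with a component $\mathbf 0$. We can likewise delete Enter when its first component is $\mathbf 0$.

The remaining compositions with $\mathbf 0$ are those in In, and those in Enter with second component $\mathbf 0$. The latter remove a name from $\Delta$ permanently, so there are at most $n$ of them on any branch. Rescoping preserves the prefixes and the used restrictions. The derivation therefore has $O(n^2)$ nodes.

If a channel type has a message type that is not the type of any name in the derivation, it is never used for communication. Replace it everywhere by its level. Types then have size $O(n)$ and mention $O(n)$ distinct levels. These can be renumbered consecutively, keeping 0 fixed. ∎

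## V. Equivalence with bag automata

We use an intermediate model that stores nested multisets. It can move a multiset, but it cannot copy one, merge two, or test for emptiness.

**Definition 3.** A *bag of rank $h\ge1$* is a finite multiset of tuples of bags of smaller rank. The empty tuple is allowed, and each bag carries its rank.

A *bag automaton* has finitely many control states, transitions and registers. Each register has a rank, and is either vacant or holds a bag of that rank. Initially all registers are vacant. A transition performs one of the following operations.

- $\alpha$: emit the label $\alpha$.
- $\mathrm{new}(r)$: place an empty bag in the vacant register $r$.
- $\mathrm{put}(r;r_1,\dots,r_m)$: add the tuple of the contents of $r_1,\dots,r_m$ to the bag in $r$, and vacate those registers.
- $\mathrm{get}(r;r_1,\dots,r_m)$: remove a tuple from the bag in $r$, and load it into the vacant registers $r_1,\dots,r_m$.

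The last three operations have label $\tau$. The registers $r_j$ are distinct and have smaller rank than $r$.

We consider only *well-formed* automata. This means that, in each reachable configuration, every outgoing transition finds its registers occupied or vacant as required, and a get finds only tuples with the ranks of its target registers. Thus the only transition that can block is a get from an empty bag.

### A. Encoding depth-bounded systems into bag automata

Fix a rewriting system $\mathcal R$. The automaton will keep an outline of the current state in its control, and store repeated parts in bags. The outlines are a form of the limits of [22].

**Definition 4.** Items and cells are defined by simultaneous induction.

An *item* is a fact, or an *$\omega$-item* $K^\omega$ for a cell $K$. The graph of a collection of items joins two names when they are free in a common item.

A *cell* is an expression $\nu Y.B$, taken up to α-conversion. Its *body* $B$ is a nonempty list of items with no repeated $\omega$-item, and $Y\subseteq\mathrm{fn}(B)$. We require one of the following:

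- $Y=\emptyset$ and $B$ is a single fact;
- every item of $B$ has a free name in $Y$, and $Y$ induces a connected subgraph of the graph of $B$.

A *shape* is a finite multiset of items with no repeated $\omega$-item. The *rank* of a shape or body is the largest rank of a cell $K$ such that $K^\omega$ is one of its items, or 0 if there is none. The rank of a cell is one more than that of its body.

A *copy* of $K=\nu Y.B$ in a shape $S$ is a sub-multiset $B\sigma$, where $\sigma$ maps $Y$ injectively to names that are free neither in $K$ nor in the rest of $S$. These are the *private* names of the copy.

A *filling* $v$ of a shape or body assigns to each item $K^\omega$ a finite multiset of fillings of the body of $K$. Bodies are lists, so their fillings are tuples. Hence $v(K^\omega)$ is a bag of the same rank as $K$.

The state $[\![S,v]\!]$ consists of the facts of $S$ and one *instance* of $K=\nu Y.B$ for every element $v'$ of every bag $v(K^\omega)$. This instance is $[\![B,v']\!]$ with fresh names for $Y$. Its *inner* names are those outside $\mathrm{fn}(K)$.

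Three operations on $(S,v)$ preserve $[\![S,v]\!]$ up to renaming.

- $\mathrm{new}(K)$ adds an item $K^\omega$ not already in $S$, with an empty bag.
- $\mathrm{get}(K)$ removes a filling from $v(K^\omega)$, and adds a copy of $K$ with that filling and fresh private names.
- $\mathrm{put}(K)$ removes a given copy of $K$ and adds its filling to $v(K^\omega)$.

Every $\omega$-item added by a get contains a fresh name. It therefore differs from all items already present, and bags never have to be merged.

Now fix a threshold $q\ge2$. A shape or body is *reduced over $Y$* if it does not contain $q$ disjoint copies of one cell with all their private names in $Y$. A cell $\nu Y.B$ is *reduced* if $B$ is reduced over $Y$ and the cells of its $\omega$-items are reduced. A shape $S$ is *reduced* if the same holds with $Y=\mathrm{fn}(S)$.

To *fold* a shape, repeat the following for as long as some cell has $q$ disjoint copies in it. Choose such a cell $K$ with a shortest body. Apply $\mathrm{new}(K)$ if $K^\omega$ is absent, and then put the $q$ copies.

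**Lemma 3.** Folding terminates. If the cells of the $\omega$-items of a shape are reduced, then folding produces a reduced shape.

*Proof.* Each iteration removes at least $q$ items and adds at most one.

Suppose the body of the chosen cell $\nu Y.B$ had $q$ disjoint copies of a cell with private names in $Y$. Inside one copy of $B$, these would give $q$ disjoint copies in the whole shape of a cell with a shorter body. This contradicts the choice. So every cell introduced is reduced, and the stopping condition gives the rest. ∎

**Definition 5.** Let $\lambda$ be the largest size of a left-hand side in $\mathcal R$. We define an automaton $\mathcal A_q(\mathcal R)$, which for now may have infinitely many control states and registers.

Its control records a shape and a register for each $\omega$-item. The registers hold a filling. They are indexed by a rank and a number, and a new $\omega$-item takes the first vacant register of its rank.

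The *ready* control states are reduced shapes with register assignments, up to renaming. The automaton reaches its first ready state by folding $G_0$. From a ready state with shape $S$, it performs a *round*:

1. Perform any sequence of at most $\lambda\cdot\mathrm{rank}(S)$ gets, chosen one at a time.
2. Either apply a rule of $\mathcal R$ to the facts of the current shape and emit its label, or take an *idle* $\tau$-transition.
3. Fold, resolving choices in some fixed way.

The rounds from a ready state form a finite, computable tree of control states, whose leaves are ready by Lemma 3. We keep only the control states generated in this way. The automaton is well formed by construction.

### B. Soundness and finiteness of the encoding

**Proposition 3.** For every $q\ge2$, $\mathcal A_q(\mathcal R)$ is weakly bisimilar to $\mathcal R$.

*Proof.* Relate a configuration with shape $S$ and filling $v$ to all renamings of $[\![S,v]\!]$. A rule applied to $S$ is a step of $[\![S,v]\!]$. All other transitions preserve this state up to renaming. This gives (B1).

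For (B2), first finish the current round, using the idle transition if the round is still in stage 1. Folding cannot block. Let $S$ be the resulting shape. A given step of $\mathcal R$ uses at most $\lambda$ facts, and each can be brought into the shape by at most $\mathrm{rank}(S)$ gets. The next round can therefore perform that step. ∎

Assume now that $\mathcal R$ has depth at most $k$, and that the states of its cover $\mathcal C$ are $\ell$-short, with $\ell\ge1$. We must choose $q$ so that the automaton is finite. The difficulty is that an $\omega$-item stays in the shape even when its bag becomes empty. Shapes may therefore contain links that are absent from the current state.

Call a shape *safe* if $[\![S,v]\!]\in\mathcal C$ for **every** filling $v$.

**Lemma 4.** Get, put and rule applications preserve safety. For all sufficiently large $q$, every shape of $\mathcal A_q(\mathcal R)$ is safe.

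*Proof.* Every filling after a get denotes a state already denoted by some filling before it. Every filling after a put denotes a sub-multiset of such a state. Rule applications preserve safety because $\mathcal C$ is closed under steps. The initial shape $G_0$ is safe, so only the operation new remains.

A minimal state outside $\mathcal C$ becomes $\ell$-short when one fact is deleted. Its tree-depth is thus at most $\ell$ plus the largest arity. By Lemma 1(b), the sizes of these minimal states are bounded. Let $q\ge2$ be at least this bound. Then a state belongs to $\mathcal C$ whenever all its sub-multisets with at most $q$ facts do.

Let $S=S_0+B_1+\dots+B_q$ be safe, where the $B_i$ are copies of $K$ and $K^\omega\notin S$. A filling of $S+K^\omega$ denotes a state of $S_0$ together with some instances of $K$. The inner names of each instance occur nowhere else.

A sub-multiset with at most $q$ facts meets at most $q$ of these instances. Use their fillings for the copies $B_i$, keeping the filling of $S_0$. This embeds the sub-multiset in a state denoted by $S$, so it belongs to $\mathcal C$. Hence $S+K^\omega$ is safe. ∎

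**Lemma 5.** A safe shape is $\ell$-short and has rank at most $k+1$. Every cell nested in it has an $\ell$-short body and at most $\ell$ free names.

*Proof.* For $n\ge2$, let $v_n$ be the filling in which every bag, at every depth, has $n$ elements. Consider the corresponding instance of a cell $K=\nu Y.B$ with $Y\ne\emptyset$. We prove by induction on rank that:

(i) its inner names induce a connected graph, in which every free name of $K$ has a neighbour;

(ii) this graph has tree-depth at least $\mathrm{rank}(K)-1$.

By induction, each edge of the graph of $B$ either is an edge of the instance, or is bridged by the inner names of a nested instance. Since $Y$ is connected and every item meets $Y$, this gives (i).

Claim (ii) is clear for ranks 1 and 2. For rank $h\ge3$, the graph contains two disjoint subgraphs of tree-depth at least $h-2$, from two instances of a cell of rank $h-1$. By connectivity, any elimination forest is a single tree. Deleting its root leaves one of the two subgraphs intact, so its height is at least $h-1$.

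Now let $S$ be safe. A simple path with $n\ge2$ vertices in its graph lifts to a simple path with at least $n$ vertices in $[\![S,v_n]\!]$: use a separate instance for each edge that needs bridging. Hence $n\le\ell$.

Next, take $K^\omega\in S$ and $n\ge|\mathrm{fn}(G_0)|+2$. Embed $[\![S,v_n]\!]$ in a state on a run from $G_0$. The inner names of one of the $n$ instances of $K$ avoid the names of $G_0$. By (ii), $\mathrm{rank}(K)\le k+1$; if $K$ is a single fact, its rank is 1.

Finally, a sequence of gets brings any nested cell, up to renaming, into a safe shape containing both its $\omega$-item and a copy of its body. So the body is $\ell$-short. The free names of the cell form a clique, so there are at most $\ell$ of them. ∎

**Lemma 6.** For fixed $q$, there are finitely many safe reduced shapes up to renaming.

*Proof.* We first prove a size bound. Suppose that

- the items of $B$ come from a fixed set that is finite up to renaming;
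- $B$ is $\ell$-short and reduced over $Y\subseteq\mathrm{fn}(B)$;
- $|\mathrm{fn}(B)\setminus Y|\le\ell$.

We claim that the number of items of $B$ is bounded.

Take a depth-first search forest of the subgraph induced by $Y$, and add a root $\bot$. Assign each item to its deepest name in $Y$, or to $\bot$ if it has none. Let $B_y$ consist of the items assigned to the subtree of $y$. Let $O_y$ consist of $\mathrm{fn}(B)\setminus Y$ and the ancestors of $y$ in $Y$, so that $|O_y|\le2\ell$.

We bound $|B_y|$ by induction on the height of the subtree. The items assigned to $y$ itself have their free names in $O_y$. There are boundedly many such items, and each occurs fewer than $q$ times.

For a child $x$ of $y$, the names in the subtree of $x$ are connected, occur only in $B_x$, and meet every item of $B_x$. Thus $B_x$ is a copy of a cell with free names in $O_y$. By induction its size is bounded, so only boundedly many cells are possible. Each arises from fewer than $q$ children. This bounds $|B_y|$, and $y=\bot$ proves the claim.

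By Lemma 5, the claim applies by induction on $h\le k+1$ to the bodies of the cells of rank at most $h$ nested in safe reduced shapes. There are therefore finitely many such cells up to renaming. One more application, with $B=S$ and $Y=\mathrm{fn}(S)$, finishes the proof. ∎

**Theorem 2.** A rewriting system $\mathcal R$ is depth-bounded if and only if $\mathcal A_q(\mathcal R)$ is finite for some $q$. If $\mathcal R$ has depth at most $k$, then for all large $q$ this automaton is finite and its ranks are at most $k+1$.

*Proof.* Suppose $\mathcal R$ has depth at most $k$ and $q$ is large. By Lemmas 3–6, there are finitely many ready shapes up to renaming, and all shapes have rank at most $k+1$. The shapes within rounds then have boundedly many items. Hence only finitely many registers and register assignments occur.

Conversely, $[\![S,v]\!]$ has an elimination forest whose height is at most the number of free and bound names of $S$. Put the free names on a chain, and put the names restricted by each instance on a chain under those of the enclosing instance. By (B2), every reachable state of $\mathcal R$ is denoted by a reachable configuration of the automaton. A finite automaton therefore bounds the depth. ∎

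### C. Encoding bag automata into typable terms

Fix a bag automaton with ranks at most $H\ge1$. A bag of rank $h$ is represented by an owned name of type

$$\beta_h=t_h[0],\qquad t_h=2(H-h)+1.$$

Besides $u$, we use the following free names:

- $c_s:0[0]$ for each control state $s$;
- $\mathit{ack}:0[0]$;
- $r:0\{\beta_h\}$ for each register $r$ of rank $h$;
- $p_{j,h}:0\{\beta_h\}$ for each tuple position $j$ and rank $h$.

Consider a transition $\delta$ from $s$ to $s'$. Let $h_j$ be the rank of $r_j$. Write $\bar w^{\,m}$ for $m$ parallel copies of $\bar w$, and $W$ for $\bar c_{s'}$ guarded by $m$ successive inputs on $\mathit{ack}$. The summand $M_\delta$ depends on the operation as follows:

$$\begin{aligned}
\alpha:\quad&\alpha.\bar c_{s'}\\
\mathrm{new}:\quad&\tau.\nu x.(\bar r\langle x\rangle\parallel\bar c_{s'})\\
\mathrm{put}:\quad&\tau.r(x).\big(U\parallel(\bar r\langle x\rangle\parallel W)\big)\\
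\mathrm{get}:\quad&\tau.r(x).\big(V\parallel\bar r\langle x\rangle\big)
\end{aligned}$$

where

$$\begin{aligned}
U&=\nu w.\Big(x.\bar w^{\,m}\parallel\prod_{j=1}^m r_j(y).\big(\overline{\mathit{ack}}\parallel w.\bar p_{j,h_j}\langle y\rangle\big)\Big),\\
V&=\bar x.\Big(W\parallel\prod_{j=1}^m p_{j,h_j}(y).\big(\overline{\mathit{ack}}\parallel\bar r_j\langle y\rangle\big)\Big)+\tau.\bar c_s .
\end{aligned}$$

When $m=0$ we omit $\nu w$. Let

$$\mathit{Srv}=\prod_s\ !c_s.\sum_{\delta\text{ from }s}M_\delta.$$

The encoding of the automaton is $\mathit{Srv}\parallel\bar c_{s_0}$, where $s_0$ is the initial control state.

**Proposition 4.** The encoding is typable with $2H-1$ levels and is weakly bisimilar to the automaton.

*Proof.* *Typing.* Use Own for $\nu x$, and Give and Take on the channels $r$ and $p_{j,h}$. The only free name of positive level in $U$ or $V$ is $x$. Both are introduced by Enter, so $x$ is shared inside them.

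If $r$ has rank $h$, give $w$ the type $(t_h+1)[0]$ and use Res. The only sequential processes having both an owned name and a shared name of positive level are the processes $w.\bar p_{j,h_j}\langle y\rangle$. For these, $(*)$ holds because $t_h+1<t_{h_j}$. No sequential process owns two names, and no replicated process owns any. Finally, $w$ occurs only when $h\ge2$, so all levels are at most $t_1=2H-1$.

*Bisimilarity.* Represent a bag $v$ at the name $b$ by

$$\mathit{Bag}(b,v)=\prod_{(v_1,\dots,v_m)\in v}\nu w\,b_1\cdots b_m.\Big(b.\bar w^{\,m}\parallel\prod_{j}\big(w.\bar p_{j,h_j}\langle b_j\rangle\parallel\mathit{Bag}(b_j,v_j)\big)\Big),$$

where $h_j$ is the rank of $v_j$. Represent a configuration $(s,\rho)$ by

$$\mathit{Srv}\parallel\bar c_s\parallel\prod_{r\text{ occupied}}\nu b.\big(\bar r\langle b\rangle\parallel\mathit{Bag}(b,\rho(r))\big).$$

Its only reduction is on $c_s$, and this activates the choice of transitions. Say that a get *commits* at the communication on $x$ in $V$, and that any other transition commits at its first prefix.

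Before a commit, the represented bags are unchanged. An uncommitted get can always restore the register and return to $\bar c_s$. It can commit exactly when the bag is nonempty, and then it can select any tuple.

After a commit, the successor configuration is determined. For $\alpha$ and new, its representation is reached at once. For put, the inputs on $r$ and on the $r_j$ build one more factor of $\mathit{Bag}$. For get, the $m$ signals on $w$ release the fields of the selected tuple, and the $j$-th field passes through $p_{j,h_j}$ into $r_j$.

By well-formedness, these finitely many $\tau$-steps cannot block. No other steps are enabled, because $W$ releases $\bar c_{s'}$ only after all $m$ fields have been handled. Every interleaving thus ends in the representation of the successor.

Relate each term before a commit to the old configuration, and each term after it to the successor. The description above gives (B1). From any related term, the choice of transitions can be reached without a further commit, and this gives (B2). ∎

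**Theorem 3.** Every rewriting system of depth at most $k$, and in particular every π-term bounded in depth by $k$, is weakly bisimilar to a term typable with $2k+1$ levels. There is a procedure that halts exactly on depth-bounded inputs and returns a weakly bisimilar typable term. If $k$ is supplied, the procedure also attains the bound $2k+1$.

*Proof.* Combine Theorem 2 with Propositions 3 and 4. For the procedure, generate the automata $\mathcal A_q(\mathcal R)$ for all $q\ge2$ by dovetailing, and encode the first one whose generation ends. If $k$ is supplied, discard those with a rank above $k+1$. ∎

**Remark 1.** The resulting term uses global free names, whose number depends on the input. As usual, these do not count towards depth.

**Remark 2.** The translation can diverge by repeatedly abandoning a search. A second version is obtained by deleting the idle transitions and the summands $\tau.\bar c_s$ in $V$. It is still typable. Its rounds may deadlock, but they have bounded length, each completed round applies exactly one rule, and every step of $\mathcal R$ is realised by a round. Hence this version has an infinite run exactly when $\mathcal R$ does. Its completed rounds form a system strongly bisimilar to $\mathcal R$, which is the kind of correspondence used in [8, Theorem 4].

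## VI. Separation from NDCMA

An NDCMA [6] has a finite control and labels the nodes of a fixed data forest of bounded height. Each transition updates one path from a root, possibly extending it with unused nodes. We allow any assignment of events or $\tau$ to its transitions.

Represent the control by one fact, and each used node by a fact listing its ancestors, with the node's label as predicate. This gives a strongly bisimilar rewriting system. It has bounded history, because the data forest is an elimination forest for every run. By Corollary 1, it therefore suffices to find a depth-bounded behaviour that requires unbounded history.

The system $\mathcal M$ below creates objects with three counters, repeatedly pairs and unpairs them, and finally inspects one pair. Its initial state is $\mathsf{Idle}$, and $e$ ranges over $1,2,3$.

$$\begin{aligned}
\mathsf{Idle}&\xrightarrow{\mathit{begin}}\exists x.\mathsf{Build}(x)\\
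\mathsf{Build}(x)&\xrightarrow{\mathit{inc}_e}\mathsf{Build}(x)+\mathsf C_e(x)\\
\mathsf{Build}(x)&\xrightarrow{\mathit{end}}\mathsf{Idle}+\mathsf{Obj}(x)\\
\mathsf{Idle}+\mathsf{Obj}(x)+\mathsf{Obj}(y)&\xrightarrow{\mathit{pair}}\mathsf{Idle}+\mathsf{Pair}(x,y)\\
\mathsf{Idle}+\mathsf{Pair}(x,y)&\xrightarrow{\mathit{split}}\mathsf{Idle}+\mathsf{Obj}(x)+\mathsf{Obj}(y)\\
\mathsf{Idle}+\mathsf{Pair}(x,y)&\xrightarrow{\mathit{open}}\mathsf{Test}(x,y)\\
\mathsf{Test}(x,y)+\mathsf C_e(x)&\xrightarrow{l_e}\mathsf{Test}(x,y)\\
\mathsf{Test}(x,y)+\mathsf C_e(y)&\xrightarrow{r_e}\mathsf{Test}(x,y)
\end{aligned}$$

The graph of each reachable state is a matching, so $\mathcal M$ has depth at most 2.

**Theorem 4.** No rewriting system with bounded history is weakly bisimilar to $\mathcal M$.

*Proof.* Suppose $\mathcal R$ is weakly bisimilar to $\mathcal M$ and has history bound $\ell$. Then every state of its cover $\mathcal C$ is $\ell$-short. Below, traces omit $\tau$.

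We will show that each object's third counter can be enlarged by attaching facts to a bounded tuple of names. A pairing can then be read off from finite information around these tuples, and there is too little such information to distinguish all pairings.

*Step 1: finitely many pumps.* Call a state of $\mathcal C$ *pumpable* if it has an infinite run with trace $\mathit{inc}_3^\omega$. By Lemma 1(b), there is a finite set $\mathcal E$ of pumpable states such that every pumpable state contains a renaming of a member of $\mathcal E$.

For $E\in\mathcal E$, fix such a run and let $H_m$ be the state after its $m$-th event. Mark these states with the names of $E$. By Lemma 1(a), some $H_m$ embeds in infinitely many later $H_{m'}$ by renamings that fix those names. Fix this $m$, and put $H_E=H_m$.

Then $E$ reaches $H_E$ with trace $\mathit{inc}_3^m$. Applying the inverse renamings shows that, for every $N$, the state $E$ also reaches some $H_E+D_E^N$ with trace $\mathit{inc}_3^{m'}$, where $m'\ge m+N$.

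Let $\vec z_E$ list the names of $E$ and $H_E$. Write $D_E^N(\vec y)$ for $D_E^N$ with $\vec z_E$ replaced by $\vec y$ and all other names chosen fresh.

*Step 2: one run through all pairings.* Fix $n$. We construct a run of $\mathcal R$ that first builds objects $1,\dots,2n$.

For object $i$, perform $\mathit{begin}\ \mathit{inc}_1^{\,i}\,\mathit{inc}_2^{\,2n-i}$. By bisimilarity, the state reached is pumpable, so it contains a renaming of some $E_i\in\mathcal E$. By framing, perform the corresponding run to $H_{E_i}$. Let $\vec z_i$ be the image of $\vec z_{E_i}$. Then perform $\mathit{end}$.

Up to renaming, $\mathcal M$ is deterministic on these events. All these steps are therefore possible, and the final state is bisimilar to the state of $\mathcal M$ with $2n$ unpaired objects. Object $i$ has counters $(i,2n-i,m_i)$ for some $m_i$.

For each bijection $\mu:\{1,\dots,n\}\to\{n+1,\dots,2n\}$ in turn, $\mathcal M$ can pair every $i\le n$ with $\mu(i)$ and then split all the pairs. Match this entire sequence in $\mathcal R$. We obtain one finite run $\varrho$ containing, for every $\mu$, a state $G_\mu$ bisimilar to the state with pairing $\mu$.

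*Step 3: reading a pairing.* For $i\le n<j$, we claim that $\mu(i)=j$ if and only if

$$\text{for all }N,\quad G_\mu+D^N_{E_i}(\vec z_i)+D^N_{E_j}(\vec z_j)\ \text{ has the trace }\ \mathit{open}\ l_3^N r_3^N.\tag{1}$$

In $\varrho$, replace the runs to $H_{E_i}$ and $H_{E_j}$ by the longer runs of Step 1. Carry the extra facts along by framing. This is possible because no name of $\vec z_i$ is created after object $i$ is built, and likewise for $j$.

The state in (1) is thus reachable. It is bisimilar to a state $X$ of $\mathcal M$ reached by the same trace. The state $X$ contains $\mathsf{Idle}$ and the same $2n$ objects, except that the third counters of $i$ and $j$ have each grown by at least $N$.

For every $a\le n$, the state $G_\mu$ has the trace

$$\mathit{open}\ l_1^{\,a}\,l_2^{\,2n-a}\,r_1^{\,\mu(a)}\,r_2^{\,2n-\mu(a)}.$$

Adding facts preserves traces, so $X$ has this trace too. Object $a$ is the only one whose first two counters are at least $a$ and $2n-a$, and similarly for $\mu(a)$. Hence the pairing in $X$ is exactly $\mu$.

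If $\mu(i)=j$, then (1) follows. Otherwise (1) fails as soon as $N$ exceeds all the numbers $m_a$. This proves the claim.

For fixed $E_i,E_j$, condition (1) is a renaming-invariant property of the marked state $(G_\mu,\vec z_i\vec z_j)$, and it is preserved by adding facts. Since $\mathcal E$ is finite, Lemma 1(b) gives a number $s$, independent of $n$, such that whenever (1) holds it is witnessed by at most $s$ facts of $G_\mu$. Consequently:

> (2) If every sub-multiset of $G_\mu$ with at most $s$ facts embeds in $G_{\mu'}$ by a renaming that fixes all the tuples $\vec z_i$, then $\mu=\mu'$.

*Step 4: counting.* By bounded history, the sum of the states of $\varrho$ has an elimination forest of height at most $\ell$. Let $Z$ be the set of ancestors of the names in $\vec z_1,\dots,\vec z_{2n}$. Then $|Z|\le cn$ for a constant $c$ independent of $n$.

The *home* of a name is its deepest ancestor in $Z$, or $\bot$ if there is none. The home of a fact is the home of its deepest name, or $\bot$ if it has no names. Let $G_\mu^z$ consist of the facts of $G_\mu$ with home $z$.

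In such a fact, every name in $Z$ is an ancestor of $z$. Every name outside $Z$ has home $z$, because $Z$ is closed under ancestors. So $G_\mu^z$ uses only names of $Z$ from a fixed set of size at most $\ell$, and different parts share no name outside $Z$.

The *profile* of $G_\mu^z$ is the set of its sub-multisets with at most $s$ facts, up to renamings that fix $Z$ pointwise. For each $z$ there are at most $c'$ possible profiles, where $c'$ depends only on $s$, $\ell$ and the predicates.

Suppose $\mu$ and $\mu'$ give the same profile at every $z\in Z\cup\{\bot\}$. A sub-multiset of $G_\mu$ with at most $s$ facts then embeds in $G_{\mu'}$ part by part. These embeddings combine, since outside $Z$ their domains are disjoint and so are their ranges. By (2), $\mu=\mu'$.

Therefore $n!\le(c')^{cn+1}$ for every $n$, which is false. ∎

By Theorem 3, $\mathcal M$ is weakly bisimilar to a term typable with five levels. By Theorem 4, this term is weakly bisimilar to no typably hierarchical term and to no NDCMA. This completes the proof of the Main Theorem.

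## VII. Related Work

The closest work is that of D'Osualdo and Ong [8, 9]. The hierarchy invariant and the treatment of migration in rule In are theirs. Our global level 0 is a simple case of the multiplicities suggested at the end of [8]. Hüttel [15] gives another sufficient condition for depth boundedness, using session types. These works do not prove expressive completeness for the depth-bounded fragment.

Semantic methods can certify every depth-bounded term, since boundedness by a given $k$ is decidable [14]. Checkable inductive invariants are developed in [10]. Semi-decidability alone yields an artificial decidable class containing all depth-bounded behaviours, by padding terms with dead code. Theorem 3 gives a structural conclusion that padding does not: one set of local rules and a hierarchy of fixed levels suffice.

The ownership rules draw on linear channel types [16], session delegation [13] and external uniqueness [5].

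Shapes derive from the limits of Wies, Zufferey and Henzinger [22]. Bansal et al. [3] unfold and fold such nested graphs, and attach counters to them to obtain an over-approximation. We attach nested bags and obtain an exact simulation. Moving groups of similar subtrees as units is also the basis of dynamic tree-depth data structures [4, 11]. Those structures can detect that a group is empty; Lemma 4 lets us do without this test. The size argument in Lemma 6 is the standard counting of repeated components in graphs of bounded tree-depth [20].

Bag automata are related to nested Petri nets [17] and nested counter systems [7]. Nested counter systems and the associated orderings have been used to bound the complexity of coverability for depth-bounded processes [1, 2]. Those results concern coverability rather than bisimilarity.

## VIII. Future Directions

We have given one translation that preserves weak bisimilarity and another that preserves termination. We do not know whether a single translation into hierarchical terms can do both.

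We also do not know whether $2k+1$ levels are necessary, or whether type inference with ownership is possible in polynomial time. Finally, the threshold $q$ comes from a well-quasi-ordering argument, and our proof gives no useful bound on the size of the translated term. Identifying classes with small thresholds would be a first step towards using the translation in a verification tool.
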